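# Range of Validity of the Hartree-Fock-Bogoliubov Description of the Fröhlich Polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Hartree-Fock-Bogoliubov (HFB) method describes a Fröhlich polaron by a Gaussian phonon state in the frame of the impurity. Kain and Ling found numerically that its energy stays close to Feynman's for Bose polarons in one dimension (1D). We prove that the method is an all-coupling theory in 1D and is not one in 2D or 3D. For every 1D Fröhlich model, the exact energy lies between the HFB energies at couplings $16g$ and $g$. For the quasi-1D Bose polaron, the relative error of the HFB energy is below $(\alpha^{(1)})^{-1/3}$ at every mass ratio. In 2D and 3D the method loses self-trapping in the adiabatic limit. For the optical polaron, whose true energy is of order $-\alpha^2$, the HFB energy is asymptotic to $-\alpha^2/\ln\alpha$ in 2D and is of exact order $-\alpha^2/\ln^3\alpha$ in 3D.

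## I. Introduction

The Fröhlich model [1] couples a mobile impurity linearly to a bath of phonons. It is used both for electrons in polar crystals and for impurity atoms in condensates. Its two limits are well understood. Mean-field (MF) theory after the Lee-Low-Pines (LLP) transformation [2] describes weak coupling. Pekar's self-trapped state gives the leading energy at strong coupling [3], where the first correction is now also known [4]. Between these limits the usual analytical benchmark is Feynman's variational path integral [5].

A natural improvement of MF theory replaces the coherent state in the LLP frame by a general Gaussian state. This idea goes back to Tulub [6] and to Altanhan and Kandemir [7]. Shchadilova *et al.* [8] optimized such states to second order in the squeezing and found good agreement with Monte Carlo data. Kain and Ling [9] formulated the full minimization as a set of HFB equations. Solving them for quasi-1D Bose polarons, they obtained energies close to Feynman's even for light impurities and strong coupling. Gaussian states have since become a standard tool [10]. Tulub's version has also been claimed to give an energy below Pekar's [11], a claim disputed in Ref. [12].

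The support for the method at strong coupling is thus numerical, and it has been unclear how far it extends. We answer this question with three results.

1. In 1D the HFB energy reproduces the exact energy up to a universal rescaling of the coupling, for all dispersions and form factors (Theorem 1). For the model of Ref. [9] it is asymptotically exact at strong coupling and for light impurities.
2. In dimension $d\ge2$ the HFB binding energy vanishes in the adiabatic limit (Theorem 2).
3. For the optical polaron we find the strong-coupling law of the HFB energy in 2D, including its constant, and its exact order in 3D (Theorem 3).

The closest rigorous work we know treats Gaussian states for the Pauli-Fierz model [13]. We know of no earlier determination of the strong-coupling HFB energy of the Fröhlich model. The mechanism behind our lower bounds is related to Voiculescu's quasicentral modulus [14], a capacity that measures how nearly a finite-rank operator can commute with several Hermitian operators. We prove the quantitative estimates we need directly.

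Section II rewrites the HFB energy in terms of a covariance matrix. Section III treats 1D, Sec. IV treats 2D and 3D, and Sec. V concludes. Two lemmas are proved in the appendices.

## II. Theory: Covariance Form of the HFB Energy

### A. Hamiltonian and variational states

As in Ref. [9], we use a box of volume $\mathcal V=L^d$ and a finite set $\Lambda=-\Lambda$ of nonzero wave vectors. With $\hbar=1$ and impurity mass $m$, the LLP Hamiltonian at total momentum $p$ is

$$
H_p=\frac{(p-P)^2}{2m}+\sum_k\omega_kb_k^\dagger b_k+\sum_kf_k(b_k+b_k^\dagger),\qquad P=\sum_kk\,b_k^\dagger b_k .\tag{1}
$$

Here $f_k=g_k/\sqrt{\mathcal V}$ is real, $\omega_k>0$, and both are even in $k$.

Let $E(g)$ be the ground state energy of $H_0$. Let $E_{\rm HFB}(g)$ be the infimum of $\langle H_p\rangle$ over all $p$ and all displaced Bogoliubov vacua. Coherent states are among these, so

$$
E_{\rm HFB}(g)\le E_{\rm MF}(g)=-\sum_k\frac{f_k^2}{\omega_k+k^2/2m}.\tag{2}
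$$

In the thermodynamic limit we first let $\Lambda$ exhaust the available wave vectors and then let $L\to\infty$. All statements about this limit hold for both the upper and the lower limit.

### B. Energy functional

The fields $\phi_k=(b_k+b_{-k}^\dagger)/\sqrt2$ commute, and we use their real and imaginary parts as coordinates. The phonons are then real oscillators and the coupling is a linear potential. Each $iP_j$ is a real vector field, which generates the translations $\phi_k\to e^{ik_jx}\phi_k$.

A displaced Bogoliubov vacuum is a complex Gaussian $\Psi$ in these coordinates, and $|\Psi|$ is a positive Gaussian. Pointwise we have $|\nabla|\Psi||\le|\nabla\Psi|$ and $|P_j|\Psi||\le|(p_j-P_j)\Psi|$. It therefore suffices to consider positive Gaussians at $p=0$. In particular, $E\le E_{\rm HFB}$.

A positive Gaussian is specified by $z_k=\langle b_k\rangle$ and by the covariance

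$$
C_{kq}=2\langle\phi_k\phi_q^\dagger\rangle-2\langle\phi_k\rangle\langle\phi_q^\dagger\rangle .
$$

Any vector $z$ and any matrix $C>0$ with $z_{-k}=z_k^*$ and $C_{-k,-q}=C_{kq}^*$ are allowed. The conjugate momenta have mean zero and covariance $C^{-1}/2$.

The expectation $\langle P_j^2\rangle$ is one quarter of the Fisher information of $\Psi^2$ under translations. For a Gaussian family with mean $\mu$ and covariance $\Sigma$, this information is $\langle\mu',\Sigma^{-1}\mu'\rangle+\frac12{\rm Tr}(\Sigma^{-1}\Sigma')^2$. Here $\Sigma=C/2$, $\mu'=i\sqrt2\,k_jz$ and $\Sigma'=i[k_j,C]/2$, where $k_j$ acts as a diagonal matrix. Hence $E_{\rm HFB}=\inf\mathcal E$, where

$$
\begin{aligned}
\mathcal E(z,C)&=\mathcal T+\mathcal W+2\,{\rm Re}\langle f,z\rangle,\\
\mathcal T&=\frac1{2m}\sum_j\langle k_jz,C^{-1}k_jz\rangle+\frac{J(C)}{16m},\\
\mathcal W&=\sum_k\omega_k|z_k|^2+\tfrac14{\rm Tr}\,\omega(C+C^{-1}-2).
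\end{aligned}\tag{3}
$$

The term $J$ is the average of the quartic fluctuation term together with the recoil energy of the squeezed phonons. Writing $\|\cdot\|_2$ for the Hilbert-Schmidt norm and $c_a,|a\rangle$ for the eigenvalues and eigenvectors of $C$,

$$
\begin{aligned}
J(C)&=\sum_j\big\|C^{-1/2}[k_j,C]C^{-1/2}\big\|_2^2
=\sum_{j,a,b}|\langle a|k_j|b\rangle|^2\frac{(c_a-c_b)^2}{c_ac_b}\\
&=-\sum_{k,q}|k-q|^2\,C_{kq}(C^{-1})_{qk}.
\end{aligned}\tag{4}
$$

Equation (3) displays the competition that decides our question. Making $C$ large along $k_jz$ removes the recoil cost of the displacement. But $J$ penalizes any rapid change of $C$ between directions connected by $k_j$.

### C. Properties of the recoil term

**Lemma 1.** Let $C$ be any positive definite matrix indexed by a finite set of wave vectors.

(a) $J(1+C)\le J(C)$, and $J(aCa)=J(C)$ for every real invertible diagonal matrix $a$.

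(b) If $C=ZZ^\dagger$ with $Z$ lower triangular, then $Z^{-1}k_jZ=k_j+N_j$ with $\sum_j\|N_j\|_2^2=J(C)/2$. If $C_\Omega$ and $\psi_\Omega$ denote restrictions to a subset $\Omega$ of modes, then
$$J(C_\Omega)\le J(C),\qquad\langle\psi_\Omega,C_\Omega^{-1}\psi_\Omega\rangle\le\langle\psi,C^{-1}\psi\rangle.$$

(c) For $\ell,\varepsilon>0$ put $A=\min(\ln_+C,\ell)/\ell$ and $J_\varepsilon=J(C)+\varepsilon^2{\rm Tr}(C+C^{-1}-2)$. Then $0\le A\le1$, $(1-A)^2\le e^\ell C^{-1}$, and for every kernel $Y$,

$$
\Big|\sum_{k,q}A_{kq}Y_{kq}\Big|^2\le\frac{J_\varepsilon}{\ell^2}\sum_{k,q}\frac{|Y_{kq}|^2}{|k-q|^2+\varepsilon^2}.\tag{5}
$$

*Proof.* The two claims in (a) follow from the second and third forms of Eq. (4).

For (b), the matrix $T_j=Z^{-1}k_jZ$ is lower triangular with diagonal $k_j$. The difference $T_j-T_j^\dagger=N_j-N_j^\dagger$ is unitarily equivalent to $C^{-1/2}[k_j,C]C^{-1/2}$, which gives the first claim. Now order the modes so that $\Omega$ comes first. The leading blocks of $Z$, $Z^{-1}$ and $N_j$ are then the corresponding matrices for $C_\Omega$. Both inequalities follow because $\langle\psi,C^{-1}\psi\rangle=\|Z^{-1}\psi\|^2$.

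For (c), note that $1-A$ vanishes where $C\ge e^\ell$. The inequality $|\ln c-\ln c'|\le|c-c'|/\sqrt{cc'}$ gives

$$
\sum_{k,q}(|k-q|^2+\varepsilon^2)|A_{kq}|^2=\sum_j\|[k_j,A]\|_2^2+\varepsilon^2\|A\|_2^2\le J_\varepsilon/\ell^2 .
$$

Equation (5) is now the Cauchy-Schwarz inequality. ∎

Part (b) also gives $C_\Omega^{-1}\le(C^{-1})_\Omega$. Restriction to $\Omega$ therefore does not increase ${\rm Tr}(C+C^{-1}-2)$.

### D. A lower bound on the exact energy

Define

$$
F(g)=\inf_{K>0}\Big[\frac{K^2}{4m}-\sum_k\frac{f_k^2}{\omega_k}\Big(1-\frac{k^2}{K^2}\Big)_+\Big]\le0 .\tag{6}
$$

**Lemma 2.** In every dimension, $E(g)\ge\frac1{32}F(16g)+\frac13E_{\rm MF}(16g)$.

The proof, in Appendix A, follows the idea of Lieb and Yamazaki [15] that the kinetic energy controls the coupling to short wavelengths.

## III. Application: One-Dimensional Polarons

### A. Arbitrary dispersion and coupling

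**Theorem 1.** Let $d=1$. For all $m$, $\omega_k$, $g_k$ and $\Lambda$, we have $E_{\rm HFB}(g)\le F(g)$ and

$$
E_{\rm HFB}(16g)\le E(g)\le E_{\rm HFB}(g).\tag{7}
$$

*Proof.* Fix $K$. Let $k_1<\dots<k_n$ be the modes with $|k|<K$ and $f_k\ne0$, and set $k_0=-K$ and $k_{n+1}=K$. All other modes are left in the vacuum. We use the covariance of a Brownian bridge in the variable $k$,

$$
G_{kq}=\frac{(K+\min(k,q))(K-\max(k,q))}{2K}.
$$

Its inverse is tridiagonal:

$$
\langle\chi,G^{-1}\chi\rangle=\sum_{i=0}^n\frac{|\chi_{i+1}-\chi_i|^2}{k_{i+1}-k_i},\qquad\chi_0=\chi_{n+1}=0 .\tag{8}
$$

For $k_i\le k\le k_{i+1}$ we have $G_{k_ik_{i+1}}\le(K^2-k^2)/2K$. The last form of Eq. (4) therefore gives

$$
J(G)=2\sum_{i=1}^{n-1}(k_{i+1}-k_i)G_{k_ik_{i+1}}\le\int_{-K}^K\frac{K^2-k^2}{K}\,dk=\frac{4K^2}3 .
$$

With $y_k=1-k^2/K^2$, choose

$$
z_k=-\frac{f_k}{\omega_k}y_k,\qquad a_k=\sqrt{\frac8{K^3}}\,\frac{kf_k}{\omega_k},\qquad C=1+aGa .\tag{9}
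$$

This pair satisfies the reality conditions, and Lemma 1(a) gives $J(C)\le4K^2/3$.

Next, $kz=-a\chi$ with $\chi(k)=(K^2-k^2)/\sqrt{8K}$. By Eq. (8) and the Cauchy-Schwarz inequality,

$$
\langle kz,C^{-1}kz\rangle\le\langle\chi,G^{-1}\chi\rangle\le\int_{-K}^K\chi'^2\,dk=\frac{K^2}3 .
$$

Thus $\mathcal T\le K^2/6m+K^2/12m=K^2/4m$.

Finally, $C+C^{-1}-2\le aGa$, and $\frac14\omega_k(aGa)_{kk}=(f_k^2/\omega_k)\,y_k(1-y_k)$. Mode $k$ therefore contributes at most

$$
\frac{f_k^2}{\omega_k}\big[y_k^2+y_k(1-y_k)-2y_k\big]=-\frac{f_k^2}{\omega_k}y_k
$$

to $\mathcal W+2\,{\rm Re}\langle f,z\rangle$. This proves $E_{\rm HFB}\le F$. Combining it with Eq. (2) and Lemma 2 gives

$$
E(g)\ge\Big(\frac1{32}+\frac13\Big)E_{\rm HFB}(16g)\ge E_{\rm HFB}(16g).\qquad∎
$$

For the 1D optical polaron, with $m=\omega_k=1$ and $g_k^2=\sqrt2\alpha$, the theorem gives $E_{\rm HFB}\le-8\alpha^2/9\pi^2$ in the thermodynamic limit. The HFB energy thus has the correct quadratic growth, whereas $E_{\rm MF}=-\alpha$.

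### B. Quasi-1D Bose polarons

We adopt the notation of Ref. [9]. Momenta are measured in $1/\xi_B$ and energies in $\hbar^2/m_B\xi_B^2$. The boson-impurity mass ratio is $\bar m_B$, so that $m=1/\bar m_B$. For even $h$, the thermodynamic limit gives

$$
\sum_k\frac{f_k^2}{\omega_k}h(k)\to\mathcal G\int_0^\infty\frac{h(k)\,dk}{1+k^2},\qquad\mathcal G=\tfrac12\alpha^{(1)}(1+\bar m_B)^2 .
$$

**Corollary.** For all $\alpha^{(1)},\bar m_B>0$,

$$
0\le\frac{E_{\rm HFB}-E}{|E|}\le\frac6\pi\left[\frac{\bar m_B}{2\alpha^{(1)}(1+\bar m_B)^2}\right]^{1/3}\le\frac3\pi\big(\alpha^{(1)}\big)^{-1/3}.\tag{10}
$$

The same bound holds for $|E_{\rm HFB}-E_{\rm Feyn}|/|E|$, where $E_{\rm Feyn}$ is Feynman's energy.

*Proof.* Dropping the kinetic energy in Eq. (1) and completing squares gives $E\ge-\pi\mathcal G/2$. On the other side,

$$
\int_0^K\frac{1-k^2/K^2}{1+k^2}\,dk\ge\frac\pi2-\frac2K .
$$

The choice $K^3=4\mathcal G/\bar m_B$ in Eq. (6) then gives $F\le-\pi\mathcal G/2+3(\mathcal G^2\bar m_B/4)^{1/3}$. Since $(E_{\rm HFB}-E)/|E|=1-|E_{\rm HFB}|/|E|$, Eq. (10) follows from Theorem 1.

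Now let the fictitious mass tend to infinity in Feynman's bound (Appendix A of Ref. [9]), and write its oscillator frequency as $K^2/2m$. This gives

$$
E\le E_{\rm Feyn}\le\frac{K^2}{8m}-\sum_k\frac{f_k^2}{\omega_k}e^{-k^2/K^2}.
$$

Hence $E_{\rm Feyn}\le F$, and $E_{\rm Feyn}$ obeys the same bounds as $E_{\rm HFB}$. ∎

The MF energy of this model is

$$
E_{\rm MF}=-\mathcal G\int_0^\infty\frac{dk}{1+k^2+\bar m_Bk\sqrt{1+k^2}} .
$$

Its relative error tends to a positive constant as $\alpha^{(1)}\to\infty$, and to 1 as $\bar m_B\to\infty$. The HFB error tends to zero in both limits. This proves the trend observed in Ref. [9], and it shows that the HFB and Feynman energies approach the exact energy as well as each other.

## IV. Application: Two- and Three-Dimensional Polarons

We write $x\lesssim y$ when $x$ is at most a constant times $y$. The constant does not depend on the state, on $\Lambda$, on $L$, or on the asymptotic parameter ($t$ or $\alpha$ below). We take $L$ large depending on that parameter. In lower bounds we need only consider states with $\mathcal E\le0$.

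### A. Adiabatic limit

Replace $\omega_k$ by $t\omega_k$ and $g_k^2$ by $tg_k^2$. The limit $t\to0$ describes slow phonons. After rescaling the energy, it also describes a light impurity with $mg^2$ fixed. Pekar's upper bound on $E$ depends only on $m$ and $g_k^2/\omega_k$. It is therefore independent of $t$, and it is negative when the coupling is large enough.

**Theorem 2.** Let $d\ge2$ and keep only modes with $|k|\le k_{\max}$. Suppose that $\omega_k$ is continuous and positive for $k\neq0$, and that $g_k^2/\omega_k$ is bounded. Then, in the thermodynamic limit, $E_{\rm HFB}\to0$ as $t\to0$.

*Proof.* Completing a square in $\mathcal E\le0$ gives $\mathcal T+\mathcal W/2\le2\sum_kf_k^2/\omega_k\lesssim1$. The modes with $|k|<\delta$ lower the energy by at most $O(\delta^d)$, uniformly in $t$.

Restrict $z$ and $C$ to the remaining modes using Lemma 1(b), and allow constants to depend on $\delta$. Then $J\lesssim1$, while $\|z\|^2$ and ${\rm Tr}(C+C^{-1}-2)$ are $\lesssim1/t$. Write

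$$
\langle f,z\rangle=\sum_j\langle\eta_j,k_jz\rangle,\qquad\eta_j=k_jf/k^2 .\tag{11}
$$

Here $\mathcal V|\eta_j(k)|^2\lesssim t$. Lemma 1(c), with $e^\ell=t^{-1/2}$ and $\varepsilon^2=t$, gives

$$
|\langle\eta_j,(1-A)k_jz\rangle|^2\lesssim t^{1/2},\qquad
|\langle\eta_j,Ak_jz\rangle|^2\lesssim\frac1{\ell^2\mathcal V}\sum_{|\xi|\le2k_{\max}}\frac1{\xi^2+t}\lesssim\frac1{\ln(1/t)} .
$$

Let $t\to0$ and then $\delta\to0$. ∎

The dimension enters only through the last sum. Divided by $\mathcal V$, it grows at most logarithmically for $d\ge2$, but like $t^{-1/2}$ for $d=1$.

### B. Optical polaron at strong coupling

Let $m=\omega_k=1$, with $g_k^2=\sqrt2\pi\alpha/|k|$ in 2D and $g_k^2=2\sqrt2\pi\alpha/k^2$ in 3D. In both cases Pekar's trial state gives $E\le-c\,\alpha^2$ for some $c>0$.

**Theorem 3.** In the thermodynamic limit, as $\alpha\to\infty$,

$$
E_{\rm HFB}=-(1+o(1))\frac{\alpha^2}{\ln\alpha}\qquad(d=2),\tag{12}
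$$

$$
-c_1\frac{\alpha^2}{\ln^3\alpha}\le E_{\rm HFB}\le-c_2\frac{\alpha^2}{\ln^3\alpha}\qquad(d=3),\tag{13}
$$

where $c_1,c_2>0$ are constants.

In particular, Eq. (7) fails in 2D and 3D with any constant in place of 16.

We put $\lambda=\ln\alpha$. In both dimensions,

$$
\sum_{|k|\le K}f_k^2\lesssim\alpha K,\qquad\sum_{|k|>K}\frac{f_k^2}{k^2}\lesssim\frac\alpha K .\tag{14}
$$

Lemma 2 then gives $E(2g)\gtrsim-\alpha^2$. Since $2\mathcal E\ge\mathcal T+\mathcal W+E(2g)$, every state with $\mathcal E\le0$ obeys

$$
\mathcal T+\mathcal W\lesssim\alpha^2,\qquad\|C\|\le2+4\mathcal W\lesssim\alpha^2 .\tag{15}
$$

### C. Two dimensions

*Lower bound.* Fix $0<\delta<1$ and set

$$
\ell=2\lambda-6\ln\lambda,\qquad\varepsilon=\frac1\lambda,\qquad K=\frac{4\sqrt2\,\alpha}{(1-\delta)\ell}.
$$

Let $s_k=\min(|k|/K,K/|k|)$ and $u_k=f_k\min(|k|/K,1)$. Then $\mathcal Vu_k^2=(1-\delta)\pi\ell s_k/4$ and $\sum_ku_k^2/k^2\lesssim\ell$.

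Write $\langle u,z\rangle$ as in Eq. (11) and insert $1=A+(1-A)$. By Lemma 1(c) and Eq. (15), the part containing $1-A$ is $\lesssim\ell^{1/2}e^{\ell/2}\alpha\lesssim\alpha^2\lambda^{-5/2}$. For the other part, use Eq. (5) with $Y_{kq}=u_k(k\cdot q/k^2)z_q$. Since $J_\varepsilon=J+O(\alpha^2/\lambda^2)$, we obtain

$$
\begin{gathered}
2|\langle u,z\rangle|\le\frac J{16}+\frac{16}{\ell^2}\sum_qB_q|z_q|^2+O\Big(\frac{\alpha^2}{\lambda^2}\Big),\\
B_q=\sum_k\frac{u_k^2\,q^2}{k^2(|k-q|^2+\varepsilon^2)} .
\end{gathered}\tag{16}
$$

The terms with $|k-q|>\lambda^{-1/4}|q|$ contribute $\lesssim\lambda^{1/2}\ell$ to $B_q$. In the remaining terms $u_k^2q^2/k^2\le(1+o(1))u_q^2$, and

$$
\frac1{\mathcal V}\sum_{|k-q|\le|q|}\frac1{|k-q|^2+\varepsilon^2}\le\frac1{4\pi}\ln\Big(1+\frac{q^2}{\varepsilon^2}\Big)+O(1).
$$

Moreover, $s_q\ln(1+q^2/\varepsilon^2)\le s_q\ln(1+K^2/\varepsilon^2)+1$, and $\ln(1+K^2/\varepsilon^2)=(1+o(1))\ell$. Hence, uniformly in $q$,

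$$
16B_q/\ell^2\le(1-\delta)s_q+o(1).
$$

The term $J/16$ in Eq. (16) cancels the one in $\mathcal T$. We are left with

$$
\mathcal E\ge\sum_k\Big[\big(1-(1-\delta)s_k-o(1)\big)|z_k|^2-2(f_k-u_k)|z_k|\Big]-O\Big(\frac{\alpha^2}{\lambda^2}\Big).
$$

The coefficient of $|z_k|^2$ is at least $(1-o(1))\max(\delta,1-s_k)$. The difference $f_k-u_k$ equals $f_k(1-s_k)$ for $|k|<K$ and vanishes otherwise. Minimizing over each $|z_k|$ gives

$$
\mathcal E\ge-(1+o(1))\sum_{|k|<K}f_k^2(1-s_k)=-(1+o(1))\frac{\alpha K}{2\sqrt2}=-\frac{1+o(1)}{1-\delta}\,\frac{\alpha^2}\lambda .
$$

Since $\delta$ is arbitrary, this is the lower bound in Eq. (12).

*Upper bound.* Now take $K=2\sqrt2\alpha/\lambda$ and $\gamma=\alpha^2\lambda^{-3/2}$, and fix $1<\beta\le2$. Let $\Delta$ be the nearest-neighbor Laplacian on the lattice of wave vectors. Let $Q$ be the compression of $1-K^2\Delta$ to the set $\Omega=\{0<|k|\le K\}$. On $\Omega$ choose

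$$
C=1+\gamma Q^{-\beta},\qquad z_k=-f_k\,\chi(|k|/K),
$$

where $0\le\chi\le1$ is smooth with compact support in $(0,1)$. The other modes stay in the vacuum.

The commutator $[k_j,\Delta]$ is, up to sign, the sum of the forward and backward difference quotients. Therefore

$$
\sum_j\|[k_j,Q]v\|^2\le4K^2\langle v,Qv\rangle .\tag{17}
$$

Let $q_a\ge1$ be the eigenvalues of $Q$. Put $\theta_a=\gamma/(q_a^\beta+\gamma)\le1$ and $\tau=|\ln(q_a/q_b)|$. Since $\sinh(\beta\tau/2)\le(\beta/2)\sinh\tau$,

$$
\frac{(c_a-c_b)^2}{c_ac_b}=4\theta_a\theta_b\sinh^2\frac{\beta\tau}2\le\frac{\beta^2}2(q_a-q_b)^2\Big(\frac{\theta_a}{q_a^2}+\frac{\theta_b}{q_b^2}\Big).
$$

Equations (4) and (17) now give

$$
J\le4\beta^2K^2\,{\rm Tr}\,\Phi(Q),\qquad\Phi(q)=\frac\gamma{q(q^\beta+\gamma)} .
$$

This function is convex, because $w=q^{\beta+1}+\gamma q$ satisfies $2w'^2\ge ww''$. For convex $\Phi$, Jensen's inequality in each eigenvector of $Q$ gives Berezin's bound [16]:

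$$
{\rm Tr}\,\Phi(Q)\le\sum_{k\in\Omega}\langle k|\Phi(1-K^2\Delta)|k\rangle\;\xrightarrow{L\to\infty}\;\pi K^2\!\int\!\frac{d^2x}{4\pi^2}\,\Phi(1+K^2x^2)=\frac14\int_1^\infty\!\Phi(q)\,dq .
$$

In this limit, then, $J\le\beta K^2\ln(1+\gamma)\le2\beta K^2\lambda$. The same bound applied to $q^{-\beta}$ gives ${\rm Tr}(C-1)\le\gamma/[4(\beta-1)]$.

Finally, $C^{-1}\le Q^2/\gamma$ on $\Omega$, and the smoothness of $\chi$ gives $\|Qk_jz\|^2\lesssim\alpha K^3$. Collecting terms,

$$
\mathcal E\le\frac{\alpha^2}\lambda\Big[\beta-2\int_0^1(2\chi-\chi^2)\Big]+O(\alpha^2\lambda^{-3/2}).
$$

Let $\alpha\to\infty$, and then let $\beta\to1$ and $\chi\to1$. This proves Eq. (12). ∎

### D. Three dimensions

*Upper bound.* Take $z_k=-f_k$ for $|k|\le K$ and zero otherwise, and let $n=\lfloor2\lambda-4\ln\lambda\rfloor$. Let $\Pi_i$ project onto the span of the vectors $k^\nu z$ with multi-index $|\nu|\le i$, and set $\Pi_{-1}=0$. Choose

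$$
C=\sum_{i=0}^ne^{n+1-i}(\Pi_i-\Pi_{i-1})+(1-\Pi_n).
$$

The spans are invariant under $v_k\to v_{-k}^*$, so the reality condition holds.

Each $k_j$ connects only equal or neighboring layers of this decomposition. Equation (4) therefore gives $J\lesssim K^2\,{\rm rank}\,\Pi_n\lesssim K^2n^3$. Also ${\rm Tr}(C-1)\lesssim e^n$. Since $k_jz$ lies in the range of $\Pi_1$, we have $\langle k_jz,C^{-1}k_jz\rangle\lesssim e^{-n}\alpha K^3$. In the thermodynamic limit,

$$
\mathcal E\le-\frac{\sqrt2}\pi\alpha K+O\Big(K^2\lambda^3+\frac{\alpha^2}{\lambda^4}+\frac{\lambda^4K^3}\alpha\Big).
$$

Taking $K$ to be a small multiple of $\alpha/\lambda^3$ proves the upper bound in Eq. (13).

*Lower bound.* We will show that the covariance must be large on many translates of the phonon cloud, and apply Eq. (5) to their average. This requires the following lemma, proved in Appendix B.

**Lemma 3.** Let $T_j=D_j+N_j$, $j=1,2,3$, be commuting matrices with $\|D_j\|\le1/\sqrt2$ and $\sum_j\|N_j\|_2^2\le B/2$. Let $\Gamma$ be the Gram matrix of the vectors $T^\nu\xi$, $|\nu|\le n$. Then

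$$
\ln\det(1+\Gamma)\le\binom{n+3}3\Big[\|\xi\|^2+3(2B)^{1/3}\Big].
$$

Fix a state with $\mathcal E\le0$, write $J=J(C)$, and put

$$
K_0=(J/\lambda^3)^{1/2}+\alpha/\lambda^4 .
$$

Let $I$ be the least integer with $2^IK_0\ge\alpha\lambda^8$, so that $2^I\lesssim\lambda^{12}$.

By Eq. (14), the modes with $|k|\le K_0$ lower the energy by $\lesssim\alpha K_0$. By Eqs. (11), (14) and (15), the modes with $|k|>2^IK_0$ contribute $\lesssim\lambda^{-4}\|C\|^{1/2}\mathcal T^{1/2}\lesssim\alpha^2/\lambda^4$ to $|\langle f,z\rangle|$.

For the shells $\Omega=\{K/2<|k|\le K\}$ with $K=2^iK_0$ and $1\le i\le I$, we claim that

$$
|\langle f_\Omega,z_\Omega\rangle|\lesssim\big(\alpha K_0\,i\,2^{-i}\big)^{1/2}\|z_\Omega\|+\lambda^2\alpha^{7/4}.\tag{18}
$$

Given this, we complete the square with $\|z_\Omega\|^2$ in each shell and sum over $i$. The result is

$$
\mathcal E\ge\frac J{16}-O\Big(\alpha\sqrt{J/\lambda^3}+\frac{\alpha^2}{\lambda^4}\Big)\ge-O\Big(\frac{\alpha^2}{\lambda^3}\Big),
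$$

which is the lower bound in Eq. (13). We prove Eq. (18) in four steps.

**Step 1: averaging over translations.** Restrict $C$ to $\Omega$ using Lemma 1(b). By Eq. (11) it suffices to bound $\langle\eta,\psi\rangle$, where $\eta=k_jf_\Omega/k^2$ and $\psi=k_jz_\Omega$. These vectors satisfy

$$
\eta_\infty^2:=\mathcal V\max_k|\eta_k|^2\lesssim\frac\alpha{K^4},\quad\|\eta\|^2\lesssim\frac\alpha K,\quad\|\psi\|\le K\|z_\Omega\|,\quad\langle\psi,C^{-1}\psi\rangle\lesssim\alpha^2 .
$$

Define $A$ with $\ell=\lambda/4$, take $\varepsilon=1/L$, and set

$$
M=4^i,\qquad n=\Big\lfloor\frac\lambda{4\ln(eM)}\Big\rfloor,\qquad R=\frac n{e^2K}.
$$

Then $n$ is of order $\lambda/i\gtrsim\lambda/\ln\lambda$. In particular, $e^{-2n}\le4^{-i}$ for large $\alpha$.

Write $\psi_x=e^{ik\cdot x}\psi$ and $\eta_x=e^{ik\cdot x}\eta$. An overbar denotes the average over $x\in[-R/2,R/2]^3$. Then

$$
\langle\eta,\psi\rangle=\overline{\langle\eta_x,A\psi_x\rangle}+\overline{\langle\eta_x,(1-A)\psi_x\rangle}.\tag{19}
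$$

**Step 2: the first term.** Let $\mu(\xi)=\overline{e^{i\xi\cdot x}}$. For $L\ge R$,

$$
\frac1{\mathcal V}\sum_\xi\frac{|\mu(\xi)|^2}{\xi^2+\varepsilon^2}\lesssim\frac1R .
$$

To see this, use $|\mu|\le1$ for $|\xi|\le1/R$, and use Parseval's identity $\mathcal V^{-1}\sum_\xi|\mu|^2=R^{-3}$ for the rest.

For large $L$ we have $J_\varepsilon\lesssim K_0^2\lambda^3$. Equation (5), with $Y_{kq}=\eta_k^*\psi_q\,\mu(q-k)$, therefore gives

$$
\Big|\overline{\langle\eta_x,A\psi_x\rangle}\Big|^2\lesssim\frac{K_0^2\lambda}R\,\eta_\infty^2\|\psi\|^2\lesssim\alpha K_0\,i\,2^{-i}\|z_\Omega\|^2 .\tag{20}
$$

**Step 3: the vectors $(1-A)\psi_x$ lie near a small subspace.** Write $C=ZZ^\dagger$ as in Lemma 1(b). Apply Lemma 3 with

$$
T_j=\frac{Z^{-1}k_jZ}{MK},\qquad\xi=\alpha^{-5/4}Z^{-1}\psi,\qquad B=\frac J{(MK)^2}.
$$

Here $B^{1/3}\le\lambda4^{-i}$ and $\|\xi\|^2\lesssim\alpha^{-1/2}\le\lambda4^{-i}$. Thus $\ln\det(1+\Gamma)\lesssim n^3\lambda4^{-i}$. The number $r$ of eigenvalues of $\Gamma$ above $\alpha^{1/4}$ consequently satisfies

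$$
r\lesssim n^34^{-i}.
$$

For a coefficient vector $w$, define $Xw=\sum_{|\nu|\le n}w_\nu(k/MK)^\nu\psi$. Then $\langle Xw,C^{-1}Xw\rangle=\alpha^{5/2}\langle w,\Gamma w\rangle$. If $w$ is orthogonal to the $r$ exceptional eigenvectors, Lemma 1(c) gives

$$
\|(1-A)Xw\|\le\alpha^{3/2}\|w\| .
$$

Let $\Pi$ project onto the image of the exceptional eigenspace under $(1-A)X$. Its rank is at most $r$.

Since $|k\cdot x|\le n/e^2$, Taylor's theorem gives $\|\psi_x-Xw\|\le e^{-n}\|\psi\|$ for $w_\nu=(\mathrm iMKx)^\nu/\nu!$. These coefficients obey

$$
\|w\|\le M^ne^{K(|x_1|+|x_2|+|x_3|)}\le(eM)^n\le\alpha^{1/4}.
$$

It follows that, for all $x$ in the cube,

$$
\|(1-\Pi)(1-A)\psi_x\|\le\alpha^{7/4}+e^{-n}\|\psi\| .\tag{21}
$$

**Step 4: the second term.** For any unit vector $v$, Parseval's identity on the box gives $\overline{|\langle\eta_x,v\rangle|^2}\le\eta_\infty^2/R^3$. Hence

$$
\overline{\|\Pi\eta_x\|^2}\le\frac{r\eta_\infty^2}{R^3}\lesssim\frac{\alpha\,4^{-i}}K .
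$$

Together with Eq. (21), this yields

$$
\begin{aligned}
\Big|\overline{\langle\eta_x,(1-A)\psi_x\rangle}\Big|
&\le\Big(\overline{\|\Pi\eta_x\|^2}\Big)^{1/2}\|\psi\|+\|\eta\|\big(\alpha^{7/4}+e^{-n}\|\psi\|\big)\\
&\lesssim(\alpha K_02^{-i})^{1/2}\|z_\Omega\|+\lambda^2\alpha^{7/4}.
\end{aligned}
$$

With Eqs. (19) and (20) this proves Eq. (18), and hence Theorem 3. ∎

## V. Conclusion

The accuracy of the HFB description of the Fröhlich polaron depends on the dimension. In 1D the explicit state (9) binds the impurity at a recoil cost that stays bounded however strong the squeezing is. This yields an all-coupling guarantee for every model, and it turns the numerical agreement found by Kain and Ling into an error bound against the exact energy.

In 2D and 3D the recoil cost grows with the squeezing, and the method captures a vanishing fraction of the strong-coupling energy. The proofs cover every displaced Bogoliubov vacuum, so no better solution of the HFB equations can change this. In particular, an energy of order $\alpha^2$ such as those of Refs. [6, 11] cannot be the expectation value of Eq. (1) in such a state, whatever its coefficient. Self-trapping in these dimensions requires states that are not Gaussian in the LLP frame, for example momentum-projected Pekar states [17].

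The failure is only logarithmic, so it does not conflict with the good results obtained at intermediate coupling [8]. We have not determined the leading constant in 3D or the strong-coupling constant of the 1D optical polaron, and we have not tried to optimize the factor 16. All our results concern the Fröhlich Hamiltonian, which omits the two-phonon terms needed for cold atoms near a resonance.

## Appendix A: Lower Bound on the Exact Energy

We prove Lemma 2. Put $\epsilon_k=k^2/2m$. For a mode with $\omega_k\ge\epsilon_k$, completing the square bounds its oscillator and coupling terms from below by $-f_k^2/\omega_k\ge-2f_k^2/(\omega_k+\epsilon_k)$.

Divide the other modes into shells $K_i\le|k|<2K_i$, where $K_i=2^i$ and $i\in\mathbb Z$. With sums over one shell, define

$$
B_i=\sum f_kb_k,\qquad H_i=\sum\omega_kb_k^\dagger b_k,\qquad\sigma_i=\sum\frac{f_k^2}{\omega_k},\qquad\varphi_i^2=\sum f_k^2 .
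$$

Let $\theta_i$ project onto $|P|\ge K_i/2$. It commutes with $H_i$. Since $B_i$ changes $P$ by at least $K_i$, we have $(1-\theta_i)B_i(1-\theta_i)=0$. In a normalized state $\Psi$, therefore,

$$
\langle B_i\rangle=\langle\theta_i\Psi,B_i\Psi\rangle+\langle B_i^\dagger(1-\theta_i)\Psi,\theta_i\Psi\rangle .
$$

Using $B_i^\dagger B_i\le\sigma_iH_i$ and $[B_i,B_i^\dagger]=\varphi_i^2$, we find

$$
\begin{aligned}
2|\langle B_i\rangle|&\le2\langle\theta_i\rangle^{1/2}\Big(2\sqrt{\sigma_i\langle H_i\rangle}+\varphi_i\Big)\\
&\le\langle H_i\rangle+4\sigma_i\langle\theta_i\rangle+\frac{3K_i^2}{64m}\langle\theta_i\rangle+\frac{64m\varphi_i^2}{3K_i^2}.
\end{aligned}
$$

Now $\sum_iK_i^2\theta_i\le16P^2/3$. In shell $i$ we also have $m/K_i^2\le4/(\omega_k+\epsilon_k)$. Summing over the shells gives

$$
E(g)\ge\inf_{\kappa\ge0}\Big[\frac{\kappa^2}{4m}-4\sum_{|k|\le4\kappa}\frac{f_k^2}{\omega_k}\Big]+\frac{256}3E_{\rm MF}(g).
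$$

Put $K=4\sqrt2\,\kappa$. The indicator of $|k|\le4\kappa$ is at most $2(1-k^2/K^2)_+$, so the bracket is at least $F(16g)/32$. Since $256E_{\rm MF}(g)=E_{\rm MF}(16g)$, the lemma follows. ∎

## Appendix B: The Gram Determinant

We prove Lemma 3. Enlarge the space by $\ell^2(\mathbb N_0^3)$, with basis $e_\nu$ and shifts $S_je_\nu=e_{\nu+\hat\jmath}$, where $\hat\jmath$ is the $j$th unit multi-index. The vectors $v_\nu=T^\nu\xi\oplus e_\nu$ have Gram matrix $1+\Gamma$, and $(T_j\oplus S_j)v_\nu=v_{\nu+\hat\jmath}$.

Order the multi-indices first by degree and then lexicographically. Let $\zeta_\nu=a_\nu\oplus b_\nu$ be the component of $v_\nu$ orthogonal to all earlier vectors, and put $h_\nu=\|\zeta_\nu\|^2$. Then

$$
\det(1+\Gamma)=\prod_{|\nu|\le n}h_\nu,\qquad h_0=1+\|\xi\|^2 .
$$

The order is preserved under addition of $\hat\jmath$. Hence $(T_j\oplus S_j)\zeta_\nu$ equals $v_{\nu+\hat\jmath}$ plus a combination of earlier vectors, and

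$$
h_{\nu+\hat\jmath}\le\|T_ja_\nu\|^2+\|b_\nu\|^2\le h_\nu(1+\sigma_{\nu j}),\qquad\sigma_{\nu j}=\frac{2\|N_ja_\nu\|^2}{h_\nu}.
$$

The vectors $\zeta_\nu/\sqrt{h_\nu}$ are orthonormal, so $\sum_{\nu,j}\sigma_{\nu j}\le B$.

We now use Pólya's urn, a standard way to spread a flow over the lattice [18]. Start at $0$ and step from $\nu$ to $\nu+\hat\jmath$ with probability $(\nu_j+1)/(|\nu|+3)$. By induction, the position after $i$ steps is uniform on the $s_i=(i+1)(i+2)/2$ indices of degree $i$.

Let $B_i=\sum_{|\nu|=i}\sum_j\sigma_{\nu j}$. By concavity of the logarithm, the mean of $\ln h_\nu$ increases by at most $\ln(1+B_i/s_i)$ in the step from degree $i$. For every $t>0$ we have $\ln(1+b/s)\le tb+\ln_+(1/ts)$. The total increase is therefore at most

$$
tB+\sum_{i\ge1}\ln_+\frac2{ti^2}\le tB+2\sqrt{2/t}.
$$

The infimum over $t$ is $3(2B)^{1/3}$. So the mean of $\ln h_\nu$ over the indices of any fixed degree is at most $\|\xi\|^2+3(2B)^{1/3}$. Summing over $|\nu|\le n$ proves the lemma. ∎
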